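\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\rep}[1]{\langle #1\rangle}

\title{Optimal Wiretap Protocols from a Power Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An affine extractor turns a random point of an unknown affine subspace into a nearly uniform string. Cheraghchi, Didier and Shokrollahi used efficiently invertible affine extractors to obtain wiretap protocols of optimal rate over every fixed finite field. Their proof combines Bourgain's affine extractor, an improved version of Trevisan's extractor, and a composition theorem of Shaltiel.

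We give a short proof that assumes no result about extractors. The decoder evaluates the monomial $x^{1+q+\cdots+q^d}$ in an extension field of prime degree and then applies a linear map. The analysis uses Moore's determinant, the pigeonhole principle, a count of monomials, and Cauchy--Schwarz. At every constant entropy rate, the extractor has error $2^{-e}$ and loses $O(e)$ symbols of entropy, for any $e$ between $\log n$ and a small constant times $n$.

\medskip\noindent
\textit{Keywords: Wiretap channels, affine extractors, invertible extractors, polynomial method.}
\end{abstract}

\section{Introduction}

Alice and Bob share a noiseless line but no secret key. An intruder with unlimited computing power may read a $\delta$ fraction of the $n$ symbols that Alice sends, at positions of his choice. How long a message can she deliver while telling him essentially nothing? This is the \emph{wiretap~II problem} of Ozarow and Wyner \cite{OW}. The rate cannot exceed $1-\delta+o(1)$. Reed--Solomon codes attain this bound if the alphabet may grow with $n$, and the difficulty is to attain it efficiently over a fixed alphabet.

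Cheraghchi's thesis \cite{Che} applies derandomization to four separate problems in coding. We are concerned with its leading result \cite[Section~3.6]{Che}, which is also the main result of his paper with Didier and Shokrollahi \cite{CDS}. It is stated in two parts.
\begin{enumerate}
\item For constants $\rho\in(0,1]$ and $\alpha\in(0,1)$, there is an explicit invertible extractor for affine sources of dimension $\rho n$ in $\F_2^n$, with output length $\rho n-O(n^\alpha)$ and error $O(2^{-n^{\alpha/3}})$.
\item For every prime power $q$ and constants $\delta\in[0,1)$ and $\alpha\in(0,1/3)$, there is a $q$-ary wiretap protocol with rate $1-\delta-o(1)$, error $O(2^{-n^\alpha})$ and zero leakage. It remains secure when the intruder reads linear combinations of the symbols.
\end{enumerate}

We prove both parts, with smaller error, as Theorems \ref{thm:ext} and \ref{thm:wiretap}. Beyond elementary algebra and Fourier inversion, we quote only two facts, both for setting up the fields: there is a prime in every interval $[n,2n]$, and for fixed $q$ an irreducible polynomial of degree $n$ over $\F_q$ can be found deterministically in time polynomial in $n$ \cite{Shoup}.

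The main observation concerns the conjugates $x,x^q,x^{q^2},\ldots$ in an extension of prime degree. On any large subspace, the conjugates from any two short intervals of this sequence are linearly independent. As a result, the derivatives of the power map contain many products on disjoint sets of variables, and counting monomials shows that they have exponentially small bias. This is carried out in Section~\ref{sec:power}. Section~\ref{sec:seeded} builds a family of linear maps from a single determinant, and Section~\ref{sec:main} combines the two by a variance computation.

\section{The Model}

Throughout, $q$ is a fixed prime power and logarithms are to base $2$. Closeness of distributions refers to statistical distance, and \emph{explicit} means computable in deterministic polynomial time.

\begin{defn}\label{def:wiretap}
A \emph{$(u,\eps,0)_q$-resilient wiretap protocol} of block length $n$ and rate $m/n$ consists of a coin-tossing encoder from $\F_q^m$ to $\F_q^n$ and a decoder, both running in polynomial time, with the following properties.
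\begin{enumerate}
\item[(a)] The decoder always recovers the message from its encoding.
\item[(b)] Let the message be uniform. Conditioned on any possible values of any $u$ or fewer symbols of the encoding, the message is $\eps$-close to uniform.
\end{enumerate}
\end{defn}

The third parameter, called \emph{leakage} in \cite{Che}, bounds the probability of an observation for which (b) fails. It is always zero here.

\begin{defn}
An \emph{affine source} is the uniform distribution on an affine subspace of $\F_q^n$. A map $D\colon\F_q^n\to\F_q^m$ is an \emph{affine $(k,\eps)$-extractor} if its output is $\eps$-close to uniform on every affine source of dimension at least $k$. It is \emph{invertible} if there is an explicit bijection $\Inv\colon\F_q^m\times\F_q^{n-m}\to\F_q^n$ such that $D(\Inv(y,v))=y$ for all $y$ and $v$.
\end{defn}

A bijection maps uniform inputs to exactly uniform outputs, so over $\F_2$ the map $\Inv$ is a $0$-inverter in the sense of \cite{Che}.

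\section{Review of Related Constructions}

The extractor of \cite{Che,CDS} follows Gabizon and Raz \cite{GR} and Shaltiel \cite{Sha} in drawing a seed from the source itself. The seed comes from Bourgain's extractor \cite{Bou}, which rests on sum-product estimates, and is given to the seeded extractor of Raz, Reingold and Vadhan \cite{RRV}. Inversion is made possible by adding a separate block of the input to the seed. We keep this last device, as well as the reduction from wiretap protocols to invertible extractors.

One step of that argument needs more than is stated there. Shaltiel's theorem requires the seedless extractor to work after conditioning on the output of the seeded one. When all but $O(n^\alpha)$ bits are extracted, the conditioned source has dimension $O(n^\alpha)$, which is below the range of Bourgain's extractor. The argument applies as written if a small constant fraction of the entropy is left over. We use pairwise independence in place of Shaltiel's theorem, so the issue does not arise.

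There are now several alternatives to Bourgain's extractor. Yehudayoff \cite{Yeh} simplified it and extended it to prime fields, and Li \cite{Li11} gave a construction assembled from other extractors and condensers. The pairwise independence that we need is a form of the \emph{directional} extraction of Gryaznov, Pudl\'ak and Talebanfard \cite{GPT}. Li and Zhong \cite{LZ24,LZ26} achieve it over $\F_2$ at every constant entropy rate, using condensers and correlation breakers. Li's recent sumset extractor \cite{Li26} is in particular a binary affine extractor with output length $k-2\log(1/\eps)-10$ at every constant rate. It uses linear condensers, mergers, rank estimates for power maps, and approximate duality. Thus extraction with our parameters is already known over $\F_2$. Our contribution is a short proof from first principles, which also gives the inverter and treats all $q$ alike.

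The closest construction to ours is that of Ben-Sasson and Kopparty \cite{BK}. They studied power maps of this kind in low degree, also over extensions of prime degree, and obtained an extractor for entropy rate above $2/5$. Other borrowed ideas are credited where they are used.

\section{Pairwise Independence from a Power Map}\label{sec:power}

Let $p$ be a prime and $K:=\F_{q^p}$. Subspaces of $K$ are always taken over $\F_q$. For $i\in\Z_p$ write $x^{[i]}:=x^{q^i}$. Each of these conjugates is an $\F_q$-linear function of $x$, and their sum is the trace $\Tr(x)\in\F_q$.

\subsection{Conjugates on a Subspace}

We begin with a classical fact about Moore's determinant.

\begin{lem}\label{lem:moore}
Let $v_1,\ldots,v_\kappa\in K$ be linearly independent over $\F_q$, and let $b,\lambda\in\Z_p$ with $\lambda\neq0$. Then the matrix $\big(v_j^{[b+\lambda i]}\big)_{0\le i<\kappa,\ 1\le j\le\kappa}$ is invertible.
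\end{lem}

\begin{proof}
Replacing $v_j$ by $v_j^{[b]}$, we may assume $b=0$. As $p$ is prime, the automorphism $\sigma(x):=x^{[\lambda]}$ has fixed field $\F_q$. We use induction on $\kappa$, the case $\kappa=1$ being clear. Suppose that $\sum_j c_j\sigma^i(v_j)=0$ for $0\le i<\kappa$, where, say, $c_\kappa=1$. Apply $\sigma^{-1}$ to equation $i+1$ and subtract equation $i$ to get
\[
\sum_{j<\kappa}\big(\sigma^{-1}(c_j)-c_j\big)\,\sigma^i(v_j)=0\qquad(0\le i<\kappa-1).
\]
By induction every $c_j$ is fixed by $\sigma$, and so lies in $\F_q$. Equation $0$ now contradicts the independence of the $v_j$.
\end{proof}

For the rest of this section, fix an integer $r\ge2$, assume that $p$ is large in terms of $r$, and let
\[
d:=2r^2,\qquad L:=\lfloor p/r^2\rfloor,\qquad I:=\{0,1,\ldots,L-1\}\subseteq\Z_p.
\]
Lemma~\ref{lem:moore} handles conjugates along one arithmetic progression. Two short intervals always fit in one progression, by the dilation argument familiar from additive number theory (cf.\ \cite{BLR}).

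\begin{lem}\label{lem:two}
Let $V\subseteq K$ be a subspace of dimension $\kappa\ge2p/r$, and let $b\in\Z_p$. Then the functions $x\mapsto x^{[i]}$ on $V$, for $i\in I\cup(b+I)$, are linearly independent over $K$.
\end{lem}

\begin{proof}
Two of the residues $0,b,\ldots,rb$ are at cyclic distance at most $p/r$. Hence $\mu b$ is within $p/r$ of zero for some $1\le\mu\le r$. Multiplication by $\mu$ then takes $I\cup(b+I)$ into an interval of at most $p/r+rL\le\kappa$ residues. So $I\cup(b+I)$ lies in a $\kappa$-term progression with difference $\mu^{-1}$. Apply Lemma~\ref{lem:moore} to a basis of $V$.
\end{proof}

\subsection{The Power Map}

Our power map is
\[
f(x):=x^{1+q+\cdots+q^d}=x^{[0]}x^{[1]}\cdots x^{[d]}.
\]
Write $\Delta_hG(x):=G(x+h)-G(x)$. Since $f$ is a product of $d+1$ additive functions, $\Delta_{h_0}\cdots\Delta_{h_d}f$ is the constant
\[
T(h_0,\ldots,h_d):=\sum_\pi\prod_{j=0}^d h_j^{[\pi(j)]},
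\]
where $\pi$ runs over the permutations of $\{0,\ldots,d\}$. Fix a nontrivial additive character $\psi$ of $\F_q$.

The next lemma is the core of the paper. Its proof finds a large diagonal inside the trace of $T$ and then counts monomials, as in the footprint bound \cite{GH}. That a diagonal over an extension field forces small bias is known in general from comparisons of tensor ranks \cite{KMZ,CY}, but the direct count takes only a few lines.

\begin{lem}\label{lem:bias}
Let $V\subseteq K$ be a subspace of dimension $\kappa\ge2p/r$, and fix nonzero $c,h_1\in K$. For independent and uniform $h_0,h_2,\ldots,h_d\in V$,
\[
0\le\Ex\,\psi\big(\Tr(c\,T(h_0,\ldots,h_d))\big)\le(1-2^{1-d})^g,\qquad\text{where } g:=\lfloor L/(3d)\rfloor-1.
\]
\end{lem}

\begin{proof}
Let $J:=\{0,2,3,\ldots,d\}$ and
\begin{equation}\label{eq:phi}
\Phi:=\Tr(c\,T(h_0,\ldots,h_d))=\sum_{i\in\Z_p}\sum_\pi c^{[i]}\,h_1^{[i+\pi(1)]}\prod_{j\in J}h_j^{[i+\pi(j)]}.
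\end{equation}
Call $\{i,\ldots,i+d\}$ the \emph{window} of the term $(i,\pi)$.

\emph{Choosing variables.} Let $I_j$, for $j\in J$, be the $d$ translates of $I$ by $0,\lceil p/d\rceil,\ldots,(d-1)\lceil p/d\rceil$. Since $\lceil p/d\rceil+d\le L$, every window lies in some $I_j$. For each $j\in J$, the $\F_q$-linear functions of $h_j\in V$ with values in $K$ form a $\kappa$-dimensional space over $K$. By Lemma~\ref{lem:two}, it has a basis that includes $h_j^{[i]}$ for all $i\in I\cup I_j$. We call the members of these $d$ bases \emph{variables}. Expanding \eqref{eq:phi} in the bases writes $\Phi$ as a polynomial in which each monomial has one variable for each $j\in J$. We \emph{mark} the variables
\[
h_j^{[3d\nu+j]}\qquad(j\in J,\ 1\le\nu\le g).
\]

\emph{Finding a diagonal.} We claim that formally setting the unmarked variables to zero leaves
\begin{equation}\label{eq:diag}
\sum_{\nu=1}^g c^{[3d\nu]}\,h_1^{[3d\nu+1]}\prod_{j\in J}h_j^{[3d\nu+j]}.
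\end{equation}
Consider a term $(i,\pi)$ that survives, and take $j$ such that $I_j$ contains its window. The factor $h_j^{[i+\pi(j)]}$ is then a variable, so it must be marked. Thus the window lies in $\{3d\nu-d,\ldots,3d\nu+2d\}\subseteq I$ for some $\nu$. But now the factors for all $j\in J$ are variables, and so all of them are marked. This means that $i+\pi(j)=3d\nu+j$ for every $j\in J$. The cases $j=0$ and $j=d$ force $i=3d\nu$, and then $\pi$ is the identity. This proves the claim. Note that the coefficients in \eqref{eq:diag} are nonzero.

\emph{Counting monomials.} Let $\Omega\subseteq V^{d-1}$ be the set of $(h_2,\ldots,h_d)$ for which $\Phi$ vanishes at every $h_0\in V$. As $\Phi$ is $\F_q$-linear in $h_0$, the expectation in the lemma equals $|\Omega|/q^{\kappa(d-1)}$. The $\kappa(d-1)$ variables of $h_2,\ldots,h_d$ separate the points of $\Omega$. By interpolation, their monomials span the $|\Omega|$-dimensional space of functions from $\Omega$ to $K$. On $\Omega$ we have two kinds of relations.
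\begin{enumerate}
\item The $q$th power of a variable is again $\F_q$-linear, so it is a linear combination of variables.
\item The coefficient of the variable $h_0^{[3d\nu]}$ in $\Phi$ vanishes. By \eqref{eq:diag}, the monomial $Q_\nu:=\prod_{j=2}^d h_j^{[3d\nu+j]}$ is therefore a linear combination of monomials of the same degree with fewer marked factors.
\end{enumerate}
Each substitution either lowers the degree of a monomial, or keeps the degree and lowers the number of marked factors. Hence the space is spanned by the monomials that have all exponents below $q$ and are divisible by no $Q_\nu$. The $Q_\nu$ use disjoint sets of variables, so counting these monomials gives
\[
|\Omega|\le q^{\kappa(d-1)}\big(1-(1-1/q)^{d-1}\big)^g\le q^{\kappa(d-1)}(1-2^{1-d})^g.\qedhere
\]
\end{proof}

Given $t\le p$, let $A(x)\in\F_q^t$ consist of the first $t$ coordinates of $f(x)$ in a fixed basis of $K$. Weyl differencing now shows that the values of $A$ at two points with a fixed difference are nearly uniform and independent.

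\begin{lem}\label{lem:pair}
There is an $\eta>0$, depending only on $r$, with the following property. Let $(S,X)$ be an affine source on $\F_q^t\times K$ such that $X$ has dimension at least $2p/r$. Then for every nonzero $w\in K$ and all $z,z'\in\F_q^t$,
\begin{align*}
\big|\Pr[S+A(X)=z]-q^{-t}\big|&\le2^{-\eta p},\\
\big|\Pr[S+A(X)=z,\ S+A(X+w)=z']-q^{-2t}\big|&\le2^{-\eta p}.
\end{align*}
\end{lem}

\begin{proof}
By Fourier inversion, it suffices to show that every nontrivial character of the pair $(S+A(X),\,S+A(X+w))$ has mean at most $2^{-\eta p}$ in absolute value. Such a character equals $\psi(G(S,X))$, where
\[
G(s,x)=(\text{a linear form in }s)+\Tr\big(bf(x)+b'f(x+w)\big)
\]
and $b,b'\in K$ are not both zero. The identity $|\Ex\,\psi(G)|^2=\Ex\,\psi(\Delta_uG)$ and Cauchy--Schwarz give, by induction on $j$,
\[
|\Ex\,\psi(G)|^{2^j}\le\Ex\,\psi(\Delta_{u_1}\cdots\Delta_{u_j}G).
\]
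Here the $u_i$ are independent and uniform in the linear space parallel to the source. Their $K$-components are uniform in a subspace $V$ of dimension at least $2p/r$. The linear form in $s$ disappears after two differences.

If $b+b'\ne0$, then $d+1$ differences turn $G$ into $\Tr((b+b')T(h_0,\ldots,h_d))$, and $h_1=0$ has probability $1/|V|$. If $b+b'=0$, then $b'\neq0$ and the trace term of $G$ is $\Tr(b'\Delta_wf(x))$. In this case $d$ differences turn $G$ into $\Tr(b'\,T(h_0,w,h_2,\ldots,h_d))$. Either way, Lemma~\ref{lem:bias} gives
\[
|\Ex\,\psi(G)|^{2^{d+1}}\le(1-2^{1-d})^g+2^{-2p/r}.
\]
The lemma follows, since $d$ depends only on $r$ and $g$ grows linearly with $p$.
\end{proof}

\section{A Linear Seeded Extractor}\label{sec:seeded}

Next we need a small family of matrices, most of which are surjective on any given subspace. We use the dual of the condenser of Guruswami, Umans and Vadhan \cite{GUV}. The linear version of this condenser and the duality both appear in \cite[Chapters 2 and 5]{Che}. For subspaces, the analysis amounts to counting the roots of a determinant, in the manner of \cite{GR,GK}. See \cite{CDG} for related rank condensers.

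Write $K=\F_q[\xi]/(P)$ with $P$ irreducible, and let $\rep{x}\in\F_q[\xi]$ be the representative of $x\in K$ of degree below $p$. For $N\le p$, we identify $\F_q^N$ with the set of $x\in K$ for which $\deg\rep{x}<N$.

\begin{lem}\label{lem:seeded}
Let $a,\ell,t$ be positive integers with $\ell t\le N\le p$. There are explicit $(N-\ell t)\times N$ matrices $M_z$ over $\F_q$, indexed by $z\in\F_{q^t}$ and all of full row rank, with the following property. If $V\subseteq\F_q^N$ is a subspace of codimension at most $\ell a$, then $M_zV=\F_q^{N-\ell t}$ for all but at most $p^2q^a$ values of $z$.
\end{lem}

\begin{proof}
Define the $\F_q$-linear map $C_z\colon\F_q^N\to(\F_{q^t})^\ell$ by
\[
C_z(x):=\big(\rep{x^{[0]}}(z),\ \rep{x^{[a]}}(z),\ \ldots,\ \rep{x^{[(\ell-1)a]}}(z)\big).
\]
As the rows of $M_z$, take $N-\ell t$ independent vectors in $\ker C_z$, found by Gaussian elimination.

Let $v_1,\ldots,v_u$ be a basis of $V^\perp\subseteq\F_q^N$, so that $u\le\min\{\ell a,p\}$. Write each $i\in\{0,\ldots,u-1\}$ as $i=ai'+i''$, with $0\le i'<\ell$ and $0\le i''<a$. Let $B$ be the $u\times u$ matrix over $\F_q[\xi]$ with entries
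\[
B_{ij}:=\rep{v_j^{[ai']}}^{\,q^{i''}}.
\]
Modulo $P$ this is the matrix $(v_j^{[i]})$. By Lemma~\ref{lem:moore}, $\det B$ is a nonzero polynomial, and its degree is at most $p^2q^a$.

If $M_zV\neq\F_q^{N-\ell t}$, then some nonzero combination $x$ of the rows of $M_z$ lies in $V^\perp$. Write $x=\sum_jc_jv_j$ with $c_j\in\F_q$. Since $C_z(x)=0$, for every $i$ we have
\[
\sum_jB_{ij}(z)\,c_j=\big(\rep{x^{[ai']}}(z)\big)^{q^{i''}}=0.
\]
Thus $z$ is a root of $\det B$.
\end{proof}

\section{Invertible Extractors and Optimal Wiretap Protocols}\label{sec:main}

We now let the power map choose the matrix.

\begin{thm}\label{thm:ext}
For every prime power $q$ and $\rho\in(0,1]$ there are constants $c,C>0$ such that the following holds for all large $n$. For all integers $k\in[\rho n,n]$ and $e\in[\log n,cn]$, there is an explicit invertible affine $(k,2^{-e})$-extractor $D\colon\F_q^n\to\F_q^m$ with $m\ge k-Ce$.
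\end{thm}

\begin{proof}
\emph{Parameters.} Let $r:=\lceil8/\rho\rceil$, and take $\eta$ from Lemma~\ref{lem:pair}. Define the constants
\[
\tau:=\min\{\rho/2,\ \eta/(3\log q)\},\qquad\ell:=\lceil2/\tau\rceil,\qquad c:=\tau/(10\ell),\qquad C:=5\ell.
\]
Choose a prime $p\in[n,2n]$ and set
\[
a:=\lfloor(n-k)/\ell\rfloor+1,\qquad t:=a+4e,\qquad m:=n-\ell t.
\]
Since $n-k<\ell a\le n-k+\ell$, these choices give
\begin{equation}\label{eq:par}
k-Ce\le m\le k-4e,\qquad t\le\tau n\le m,\qquad\eps:=2^{-\eta p}\le q^{-3t}.
\end{equation}
Identify $\F_q^t$ with $\F_{q^t}$, and take the $(m-t)\times(n-t)$ matrices $M_z$ of Lemma~\ref{lem:seeded} for $N:=n-t$.

\emph{Construction.} For $(s,x)\in\F_q^t\times\F_q^{n-t}$, define
\[
\boxed{\ D(s,x):=(z,\ M_zx),\qquad\text{where } z:=s+A(x).\ }
\]
Given $(z,y)$, the inverter uses its $n-m$ extra symbols as the free variables of the linear system $M_zx=y$, solves for $x$, and outputs $(z-A(x),\,x)$. This is a preimage of $(z,y)$, and it also determines the extra symbols. So the inverter is injective, and hence a bijection onto $\F_q^n$.

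\emph{Extraction.} Let $(S,X)$ be uniform on a coset of a subspace $W$ of dimension at least $k$, and put $Z:=S+A(X)$. The projection $V$ of $W$ to $\F_q^{n-t}$ satisfies
\[
\dim V\ge k-t\ge\rho n/2\ge2p/r,
\]
so Lemma~\ref{lem:pair} applies to $(S,X)$. The codimension of $V$ is at most $n-k\le\ell a$, so Lemma~\ref{lem:seeded} applies as well. Call $z$ \emph{good} if $M_zV=\F_q^{m-t}$. The fraction of bad $z$ is at most
\[
p^2q^{a-t}\le4n^2\,2^{-4e}\le4\cdot2^{-2e}.
\]

Fix a good $z$. Then $Y:=M_zX$ is uniform. Setting $R(y):=q^t\Pr[Z=z\mid Y=y]$, we therefore have
\[
\Pr[D(S,X)=(z,y)]=q^{-m}R(y).
\]
We show that $R(Y)$ is concentrated near $1$. By Lemma~\ref{lem:pair},
\[
\Ex\,R(Y)=q^t\Pr[Z=z]\ge1-\eps q^t.
\]
Conditioned on $Y$, the source is uniform on a coset of $W_z:=\{(s,w)\in W:M_zw=0\}$, a space of size at least $q^{k-m+t}$. Drawing two independent samples from this coset shows that
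\[
\Ex\,R(Y)^2=q^{2t}\ \Ex_{(s,w)\in W_z}\Pr\big[S+A(X)=z,\ \ S+s+A(X+w)=z\big].
\]
By Lemma~\ref{lem:pair}, the probability on the right is at most $q^{-2t}+\eps$ if $w\ne0$, and at most $q^{-t}+\eps$ if $(s,w)=(0,0)$. It is zero in the remaining case. Hence $\Ex\,R(Y)^2\le1+q^{m-k}+\eps q^{2t}$. Together with \eqref{eq:par} and $t\ge4e$, this gives
\[
\Ex\,(R(Y)-1)^2\le q^{m-k}+3\eps q^{2t}\le4\cdot2^{-4e}.
\]

The distance of $D(S,X)$ from uniform is $\sum_{z,y}\max\{0,\ q^{-m}-\Pr[D(S,X)=(z,y)]\}$. A bad $z$ contributes at most $q^{-t}$ to this sum. A good $z$ contributes at most $q^{-t}\,\Ex|R(Y)-1|\le q^{-t}\cdot2\cdot2^{-2e}$. The distance is thus at most $6\cdot2^{-2e}\le2^{-e}$.
\end{proof}

The second moment computation above is modeled on the proof of the Leftover Hash Lemma \cite{ILL}. Taking $q=2$, $k=\lceil\rho n\rceil$ and $e=\lceil n^\alpha\rceil$ gives the first statement of the introduction, with error $2^{-n^\alpha}$. The second follows by the reduction of \cite{Che,CDS}.

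\begin{thm}\label{thm:wiretap}
Fix a prime power $q$, $\delta\in[0,1)$ and $\alpha\in(0,1)$. For all large $n$ there is a $(\delta n,O(2^{-n^\alpha}),0)_q$-resilient wiretap protocol of block length $n$ and rate $1-\delta-O(n^{\alpha-1})$. The same guarantee holds if the intruder observes any $\delta n$ or fewer $\F_q$-linear combinations of the transmitted symbols.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:ext} with $\rho=1-\delta$, $k=n-\lfloor\delta n\rfloor$ and $e=\lceil n^\alpha\rceil$. Encode with $\Inv$, using $n-m$ uniformly random symbols, and decode with $D$. Decoding is always correct. Since $\Inv$ is a bijection, the encoding of a uniform message is uniform on $\F_q^n$. Conditioned on any possible observation, the encoding is therefore an affine source of dimension at least $k$. The message is its image under $D$, and so is $2^{-e}$-close to uniform.

It remains to produce the random symbols from coin tosses, which cannot be done exactly when $q$ is odd. Obtain each symbol by reducing a uniform $2n$-bit integer modulo $q$ and using the residue to index $\F_q$. Every encoding then has probability $q^{-n}(1\pm q2^{-2n})^{n-m}=q^{-n}(1\pm O(2^{-n}))$. A multiplicative estimate of this form survives conditioning on any observation. So the error grows by $O(2^{-n})$ and the leakage stays zero.
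\end{proof}

\section{Concluding Remarks}

The applications to noisy channels and linear network codes in \cite[Section~3.7]{Che} use only security against linear observations, so they follow from Theorem~\ref{thm:wiretap} in the same way. Choosing $e$ to be a small multiple of $n$ gives exponentially small error at every fixed rate below $1-\delta$.

Our constants are poor. The degree $d$ is of order $1/\rho^2$, and $C$ is exponential in $d$, whereas the extractor of \cite{Li26} loses only $2e+10$ bits. It would be interesting to reach an entropy loss independent of $\rho$ with an invertible construction and an equally short proof.

\end{document}
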